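\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Heavy traffic approximation for the stationary distribution of a
generalized Jackson network: a short proof through idle times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamarnik and Zeevi, and later Budhiraja and Lee, showed that the scaled
stationary queue lengths of a generalized Jackson network converge in heavy
traffic to the stationary distribution of a reflecting Brownian motion.
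Braverman, Dai and Miyazawa reproved this through the basic adjoint
relationship, and added the convergence of the boundary measures. We give a
short proof of their whole theorem under the same assumptions. The idle time of
a server over a fixed window has a known mean, and it can exceed that mean only
by a multiple of the noise. It is therefore unlikely to be zero, and tightness
follows. The same mean also gives the convergence of the boundary measures. No
Lyapunov function, transform or infinite-horizon estimate is needed.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A generalized Jackson network (GJN) is an open network of $d$ single-server,
first-in-first-out stations. Customers come from outside in renewal streams,
receive i.i.d.\ service times at each station, and move between stations by
Markovian routing. All of these primitives are independent.

Consider a sequence of GJNs in which the spare capacity of every station is of
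order $r_n\to0$, and let $L^{(n)}(\infty)$ be the stationary queue length vector
of the $n$th network. Gamarnik and Zeevi \cite{GZ} proved that
\begin{equation}\label{eq:intro}
  r_nL^{(n)}(\infty)\Rightarrow Z(\infty),
\end{equation}
where $Z(\infty)$ has the stationary distribution of a semimartingale reflecting
Brownian motion (SRBM). They assumed exponential moments. Budhiraja and Lee
\cite{BL} showed that uniform integrability of the squared interarrival and
service times is enough. Under this weaker assumption, Braverman, Dai and
Miyazawa \cite{BDM} gave another proof of \eqref{eq:intro}. They also showed
that the law of $r_nL^{(n)}(\infty)$, conditioned on station $j$ being empty,
converges to the $j$th boundary measure of the SRBM.

We give a short proof of both statements, which together form
Theorem~\ref{thm:main} below. The idea is as follows. Start the network in
steady state. In diffusion scale, its queue length process satisfies
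\[
  Z^{(n)}(t)=Z^{(n)}(0)-Rbt+M^{(n)}(t)+RY^{(n)}(t),
\]
where $R$ is the reflection matrix, $b>0$ is the scaled spare capacity,
$Y^{(n)}$ is the scaled idle time, and $M^{(n)}$ is a centered noise of size
$\sqrt t$. Two things are known about the idle time at station $j$:
\begin{equation}\label{eq:twofacts}
  \E Y^{(n)}_j(t)=b_jt
  \qquad\text{and}\qquad
  Y^{(n)}_j(t)\le b_jt+C\sup_{u\le t}|M^{(n)}(u)|.
\end{equation}
The equality is flow balance. The inequality holds on every path, whatever the
initial queues are. A random variable has the same expected deviation below its
mean as above it, so \eqref{eq:twofacts} gives
$\Prob(Y^{(n)}_j(t)=0)=O(t^{-1/2})$ uniformly in $n$. Thus each station is likely
to empty during a long but fixed window, and then its queue cannot have been
very large at the start. This is tightness. Donsker's theorem identifies the
limit, and the equality in \eqref{eq:twofacts} combines with Fatou's lemma to
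give the boundary measures.

The proofs of tightness in \cite{GZ,BL} are built on Lyapunov functions. The
proof in \cite{BDM} uses the basic adjoint relationship (BAR). It expands
implicitly defined, truncated exponential test functions, obtains tightness by
an induction over subsets of stations, and identifies the limit by a
characterization theorem of Dai and Kurtz \cite{DK}. That method has since been
extended to multiclass networks \cite{BDM2} and to moment bounds \cite{GCD}.

Closest to our argument is a note of Puhalskii \cite{Puh}, which proves
tightness without a Lyapunov function. It starts, as we do, from a pathwise upper
bound on the idle time. It then extends the network to negative times, bounds
the stationary queue by a supremum over the infinite past, and estimates this
supremum over dyadic blocks. The note also treats exponential tightness, which
we do not, and it does not consider boundary measures. In our argument the exact
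mean in \eqref{eq:twofacts} replaces the whole analysis of the infinite past.
Sample path methods were used earlier for stochastic fluid networks, by Kella
and Whitt \cite{KW} for stability and by Haddad and Mazumdar \cite{HM} for the
analogue of \eqref{eq:intro}.

We have not seen \eqref{eq:twofacts} used in this way before. The individual
tools are known, although we prove those that concern the network. The
reflection equation and the passage to its Brownian limit follow Reiman
\cite{Rei}. Lemma~\ref{lem:compare} combines the standard minimality and
Lipschitz properties of the reflection map \cite[Chapter~7]{CY}. The equality in
\eqref{eq:twofacts} is a rate conservation law \cite{Miy94}; it is equivalent to
Lemma~4.4 of \cite{BDM}, where a similar truncation is used. Centering the jumps
by means of residual times appears in \cite{DM,GCD,BS,Miy26}. Identifying
subsequential limits as stationary distributions of the SRBM is the last step of
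\cite{GZ,BL}.

Section~\ref{sec:heavy} gives the model and the theorem.
Section~\ref{sec:dynamics} derives the reflection equation and the comparison
lemma, and Section~\ref{sec:noise} studies the noise. Tightness is proved in
Section~\ref{sec:tight} and the theorem in Section~\ref{sec:proof}. One estimate
for renewal clocks is proved in the Appendix.

\subsection{Notation}

Vectors are columns, and inequalities between vectors or matrices hold entry by
entry. We write $e$ for the vector of ones, $e^{(j)}$ for the $j$th unit vector,
$\delta_{ij}$ for the Kronecker delta and $|\cdot|$ for the maximum norm. Paths
are right continuous with left limits, and $\|x\|_t=\sup_{u\le t}|x(u)|$. The
symbol $\Rightarrow$ means weak convergence, in the Skorokhod topology for
processes. All our limit processes are continuous, and convergence to a
continuous path in that topology is uniform on compact intervals (u.o.c.).

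\section{Heavy traffic approximation}
\label{sec:heavy}

We recall the setting of \cite{BDM} and state the theorem.

\subsection{Network description}

Let $\J=\{1,\dots,d\}$ be the set of stations, and let $\mathcal E\subset\J$
contain those with external arrivals. The primitives are the following mutually
independent i.i.d.\ sequences, indexed by $m\ge1$: interarrival times
$T_{e,i}(m)$ for $i\in\mathcal E$, and service times $T_{s,j}(m)$ and routing
vectors $\phi^{(j)}(m)$ for $j\in\J$. The vector $\phi^{(j)}(m)$ equals
$e^{(i)}$ with probability $p_{ji}$, and equals $0$ (an exit) with the remaining
probability. With $P=(p_{ji})$, the network is open when $I-P$ is invertible.
Then
\[
  R=I-P^\tr \qquad\text{satisfies}\qquad R^{-1}=\sum_{m\ge0}(P^\tr)^m\ge0.
\]

We treat arrival streams and servers alike, as \emph{clocks} indexed by
\[
  \K=\{(e,i):i\in\mathcal E\}\cup\{(s,j):j\in\J\}.
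\]
For $k\in\K$, a generic time $T_k$ is nonnegative, with mean
$1/\lambda_k\in(0,\infty)$ and variance $\sigma_k^2<\infty$. We put
$\lambda_{e,i}=\sigma_{e,i}=0$ for $i\notin\mathcal E$. Let $L_j(t)$ be the number
of customers at station $j$, and let $U_k(t)$ be the time left on clock $k$. An
arrival clock always runs. A service clock runs only while its station is
nonempty; otherwise it shows the service time of the next customer. When clock
$k$ rings for the $m$th time, it is reset to $T_k(m)$ and $L$ jumps by
$\xi_k(m)$, where
\[
  \xi_{e,i}(m)=e^{(i)},\qquad \xi_{s,j}(m)=\phi^{(j)}(m)-e^{(j)}.
\]
Simultaneous rings are carried out one at a time by a fixed rule. The process
$X=(L,U)$ is Markov, and $X(0)$ is independent of the primitives.

\subsection{The sequence of networks and the assumptions}

Take a sequence of GJNs, marked by a superscript $(n)$, with the same
$\mathcal E$ and $P$. We assume that, for a vector $b>0$ and positive numbers
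$r_n\to0$,
\begin{align}
  &\lambda^{(n)}_s-R^{-1}\lambda^{(n)}_e=r_nb,\label{eq:A1}\\
  &\lambda^{(n)}_{e,i}\to\bar\lambda_{e,i}\in(0,\infty)\ \ (i\in\mathcal E),
    \qquad \sigma^{(n)}_k\to\bar\sigma_k<\infty\ \ (k\in\K),\label{eq:A2}\\
  &\{(T^{(n)}_k)^2:n\ge1\}\text{ is uniformly integrable for each }k\in\K,
    \label{eq:A3}\\
  &X^{(n)}\text{ is positive Harris recurrent for each }n.\label{eq:A4}
\end{align}
Here $R^{-1}\lambda^{(n)}_e$ is the vector of total arrival rates. We put
$\bar\lambda_{e,i}=\bar\sigma_{e,i}=0$ for $i\notin\mathcal E$. By \eqref{eq:A1}
and \eqref{eq:A2}, $\lambda_s^{(n)}\to\bar\lambda_s=R^{-1}\bar\lambda_e$.

Throughout, $X^{(n)}$ is started from its stationary distribution. Hence
\[
  Z^{(n)}(t)=r_nL^{(n)}(t/r_n^2)
\]
has the same law $\pi^{(n)}$ for all $t$. Let $\pi^{(n)}_j$ be the law of
$Z^{(n)}(0)$ given $Z^{(n)}_j(0)=0$.

\subsection{The SRBM and its boundary measures}

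Call $(z,y)$ a \emph{reflection} of a path $x$ in $\R^d$ if $y$ is continuous and
nondecreasing, $y(0)=0$, and
\[
  z=x+Ry\ge0,\qquad \int_0^\infty 1(z_j(t)>0)\,dy_j(t)=0\quad(j\in\J).
\]
Let $M$ be a driftless Brownian motion from $0$ with covariance matrix
\begin{equation}\label{eq:Sigma}
  \Sigma_{ij}=\sum_{l\in\J}\bar\lambda_{s,l}
  \big[p_{li}(\delta_{ij}-p_{lj})
     +\bar\lambda_{s,l}^2\bar\sigma_{s,l}^2R_{il}R_{jl}\big]
  +\bar\lambda_{e,i}^3\bar\sigma_{e,i}^2\delta_{ij}.
\end{equation}
As in \cite{BDM}, $\Sigma$ is assumed positive definite. We quote two classical
facts, which are already needed to state the theorem.

First, every continuous path $x$ with $x(0)\ge0$ has a unique reflection
\cite{HR}. (Multiplying $y_j$ by $1-p_{jj}$ reduces the problem to the case
$p_{jj}=0$.) The SRBM $Z$ and its regulator $Y$ are defined as the reflection
$(Z,Y)$ of
\begin{equation}\label{eq:srbm}
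  x(t)=Z(0)-Rbt+M(t),
\end{equation}
where $Z(0)\ge0$ is independent of $M$.

Second, since $b>0$, the SRBM has exactly one stationary distribution $\pi$
\cite{HW}. For $Z(0)$ with law $\pi$, the boundary measures are
\begin{equation}\label{eq:pij}
  \pi_j(A)=\frac{1}{\E Y_j(1)}\,\E\int_0^1 1(Z(t)\in A)\,dY_j(t),\qquad j\in\J.
\end{equation}

\subsection{Main result}

The following is Theorem~2.1 of \cite{BDM}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:A1}--\eqref{eq:A4}. Then, as $n\to\infty$,
\begin{enumerate}
\item[(a)] $\pi^{(n)}\Rightarrow\pi$;
\item[(b)] $\pi^{(n)}_j\Rightarrow\pi_j$ for every $j\in\J$.
\end{enumerate}
\end{theorem}

From now on we keep the index $n$ only on the scaled processes
$Z^{(n)},Y^{(n)},M^{(n)}$, their input $x^{(n)}$, and their laws. Thus
$r=r_n$, $\lambda_k=\lambda^{(n)}_k$, and so on. Limits of parameters carry a bar.

\section{Network dynamics and a comparison lemma}
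\label{sec:dynamics}

This section is about sample paths. We write $Z^{(n)}$ as a reflection, and then
bound the regulator of any reflection.

\subsection{The reflection equation}

Let $N_k(t)$ be the number of rings of clock $k$ by time $t$, and let $B_k(t)$ be
the time for which it has run. So $B_{e,i}(t)=t$, and $B_{s,j}(t)$ is the busy
time of server $j$. By construction,
\begin{equation}\label{eq:dyn}
  L(t)=L(0)+\sum_{k\in\K}\sum_{m\le N_k(t)}\xi_k(m),\qquad
  U_k(t)=U_k(0)+\sum_{m\le N_k(t)}T_k(m)-B_k(t).
\end{equation}
The mean jumps $v_k=\E\xi_k(1)$ are $v_{e,i}=e^{(i)}$ and $v_{s,j}=-Re^{(j)}$.
The vectors
\[
  \Delta_k(m)=\xi_k(m)-\lambda_kT_k(m)v_k,\qquad m\ge1,
\]
are i.i.d.\ with mean zero, and \eqref{eq:dyn} gives
\begin{equation}\label{eq:centered}
  L(t)=L(0)+\sum_{k\in\K}\Big[\sum_{m\le N_k(t)}\Delta_k(m)
   +\lambda_kv_k\big(U_k(t)-U_k(0)\big)\Big]+\sum_{k\in\K}\lambda_kv_kB_k(t).
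\end{equation}
Introduce the scaled processes
\[
  \widehat W_k(t)=r\sum_{m\le t/r^2}\Delta_k(m),\qquad
  \widehat N_k(t)=r^2N_k(t/r^2),\qquad
  \widehat U_k(t)=r\big(U_k(t/r^2)-U_k(0)\big),
\]
and define the noise and the scaled idle time by
\begin{align}
  M^{(n)}(t)&=\sum_{k\in\K}\big[\widehat W_k(\widehat N_k(t))
      +\lambda_kv_k\widehat U_k(t)\big],\label{eq:M}\\
  Y^{(n)}_j(t)&=r\lambda_{s,j}\big(t/r^2-B_{s,j}(t/r^2)\big)
      =\frac{\lambda_{s,j}}{r}\int_0^t1(Z^{(n)}_j(u)=0)\,du.\label{eq:Y}
\end{align}
By \eqref{eq:A1},
\[
  r\sum_{k\in\K}\lambda_kv_kB_k(t/r^2)
  =(\lambda_e-R\lambda_s)\,t/r+RY^{(n)}(t)=-Rbt+RY^{(n)}(t).
\]
Hence \eqref{eq:centered} becomes
\begin{equation}\label{eq:reflect}
  Z^{(n)}=x^{(n)}+RY^{(n)},\qquad x^{(n)}(t)=Z^{(n)}(0)-Rbt+M^{(n)}(t),
\end{equation}
and \eqref{eq:Y} shows that $(Z^{(n)},Y^{(n)})$ is a reflection of $x^{(n)}$.

\subsection{Comparison of regulators}

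The next lemma is used once for tightness and once to pass to the limit.

\begin{lemma}\label{lem:compare}
Let $(z,y)$ be a reflection of $x$. Let $x'$ be a path, and let $y'$ be
continuous and nondecreasing, with $y'(0)=0$ and $x'+Ry'\ge0$. Then
\[
  y(t)\le y'(t)+\|x-x'\|_t\,R^{-1}e,\qquad t\ge0.
\]
In particular, if $(z',y')$ is a reflection of $x'$, then
$\|y-y'\|_t+\|z-z'\|_t\le c\,\|x-x'\|_t$, where $c$ depends only on $R$.
\end{lemma}

\begin{proof}
Fix $t$. Put $w=y-y'$, $w^*_j=\max_{u\le t}w_j(u)\ge0$ and
$h_j=\|x-x'\|_t+(P^\tr w^*)_j$. For $u\le t$,
\[
  z_j(u)\ge x_j(u)-x_j'(u)+(Rw(u))_j\ge w_j(u)-h_j.
\]
On any interval where $w_j>h_j$ we therefore have $z_j>0$, so $y_j$ is constant
and $w_j$ is nonincreasing. Since $w_j$ is continuous and starts at $0\le h_j$,
it never exceeds $h_j$ on $[0,t]$. This says $Rw^*\le\|x-x'\|_t\,e$. Multiplying
by $R^{-1}\ge0$ proves the first claim. The second follows by symmetry and from
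$z-z'=x-x'+R(y-y')$.
\end{proof}

\section{The noise and the mean idle time}
\label{sec:noise}

Everything that we need about the randomness in \eqref{eq:reflect} is contained
in one proposition.

\begin{proposition}\label{prop:noise}
\begin{enumerate}
\item[(a)] There is a constant $C$ such that $\E\|M^{(n)}\|_t\le C\sqrt t$ for all
$n$ and $t$.
\item[(b)] $\E Y^{(n)}(t)=bt$ for all $n$ and $t$.
\item[(c)] Along any subsequence on which $\pi^{(n)}$ converges weakly to a
probability measure $\nu$, we have $(Z^{(n)}(0),M^{(n)})\Rightarrow(Z(0),M)$,
where $Z(0)$ has law $\nu$ and is independent of $M$.
\end{enumerate}
\end{proposition}

\subsection{Two lemmas}

The first lemma lets us use stationarity without knowing that the queue lengths
or residual times have finite means.

\begin{lemma}\label{lem:balance}
If two real random variables $A$ and $A'$ have the same law and $A'-A$ is
integrable, then $\E(A'-A)=0$.
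\end{lemma}

\begin{proof}
Truncate both variables to $[-a,a]$. The difference of the truncations has mean
zero and is dominated by $|A'-A|$. Let $a\to\infty$.
\end{proof}

The second lemma concerns a single clock. It follows from Wald's identities and
Doob's inequality, and is proved in Appendix~\ref{app:clock}.

\begin{lemma}\label{lem:clock}
Fix $n$ and $k\in\K$. Let $g$ be a real function for which $g(T_k(1),\xi_k(1))$
has mean zero and variance $\sigma_g^2<\infty$, and put
$S_g(t)=r\sum_{m\le N_k(t/r^2)}g(T_k(m),\xi_k(m))$. For all $t\ge0$ and
$\varepsilon\ge0$,
\begin{align}
  \E S_g(t)&=0,\qquad \E\|S_g\|_t\le2\sigma_g\sqrt{\lambda_kt},\label{eq:walk}\\
  \E\widehat U_k(t)&=0,\qquad
  \E\|\widehat U_k\|_t\le
  2\Big(\varepsilon^2+\lambda_kt\,\E\big[T_k^2\,1(rT_k>\varepsilon)\big]\Big)^{1/2}.
  \label{eq:resid}
\end{align}
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:noise}}

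(a) The numbers $\lambda_k$ and $\E T_k^2$ are bounded in $n$, and
$|\Delta_k(m)|\le1+\lambda_kT_k(m)$. In \eqref{eq:M}, apply \eqref{eq:walk} to
each coordinate of $\widehat W_k(\widehat N_k(\cdot))$, and apply
\eqref{eq:resid} with $\varepsilon=0$.

(b) Lemma~\ref{lem:clock} also gives $\E M^{(n)}(t)=0$. For fixed $n$ and $t$ the
variable $Y^{(n)}(t)$ is bounded, so
\[
  Z^{(n)}(t)-Z^{(n)}(0)=M^{(n)}(t)+R\big(Y^{(n)}(t)-bt\big)
\]
is integrable. Its mean is zero by Lemma~\ref{lem:balance}, and $R$ is
invertible.

(c) We find the limits of the three processes in \eqref{eq:M}. First,
\eqref{eq:A3} and \eqref{eq:resid} give
$\limsup_n\E\|\widehat U_k\|_t\le2\varepsilon$ for every $\varepsilon>0$. So
$\widehat U_k\to0$ u.o.c.\ in probability.

Next take $g(T,\xi)=1-\lambda_kT$. The second equation in \eqref{eq:dyn} reads
\[
  \widehat N_k(t)-\lambda_kt=
  r\big[S_g(t)+\lambda_k\widehat U_k(t)\big]-
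  \begin{cases}0,&k=(e,i),\\ rY^{(n)}_j(t),&k=(s,j).\end{cases}
\]
By Lemma~\ref{lem:clock} and part (b), the right side tends to $0$ in $L^1$. Since
$\widehat N_k$ is nondecreasing, $\widehat N_k(t)\to\bar\lambda_kt$ u.o.c.\ in
probability.

Finally we use Donsker's theorem for triangular arrays \cite{Pro}. It states
that random walks scaled like $\widehat W_k$ converge weakly to a driftless
Brownian motion with covariance $\Gamma$, provided that their i.i.d.\ steps are
centered, have covariance tending to $\Gamma$, and have squared norms that are
uniformly integrable in $n$. By \eqref{eq:A1}--\eqref{eq:A3} it gives
$\widehat W_k\Rightarrow W_k$, where $W_k$ has covariance
\[
  \Gamma_k=\Cov(\xi_k(1))+\bar\lambda_k^2\bar\sigma_k^2\,v_kv_k^\tr .
\]
The walks $\widehat W_k$ are independent of each other and of $Z^{(n)}(0)$, so they
converge jointly with $Z^{(n)}(0)$ to independent limits. Composition is
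continuous at continuous paths \cite[Section~14]{Bil}. Hence
\[
  (Z^{(n)}(0),M^{(n)})\Rightarrow
  \Big(Z(0),\sum_{k\in\K}W_k(\bar\lambda_k\,\cdot)\Big).
\]
The sum is a driftless Brownian motion with covariance
$\sum_k\bar\lambda_k\Gamma_k$. This is the matrix \eqref{eq:Sigma}, because
$\Cov(\xi_{e,i}(1))=0$ and $\Cov(\xi_{s,l}(1))_{ij}=p_{li}(\delta_{ij}-p_{lj})$.
\qed

\section{Tightness of stationary distributions}
\label{sec:tight}

We now carry out the argument described after \eqref{eq:twofacts}.

\begin{proposition}\label{prop:tight}
The sequence $\{\pi^{(n)}\}$ is tight.
\end{proposition}

\begin{proof}
Fix $j\in\J$ and $t>0$. Apply Lemma~\ref{lem:compare} to $x=x^{(n)}$, with
$x'(u)=Z^{(n)}(0)-Rbu$ and $y'(u)=bu$. This is allowed because
$x'+Ry'=Z^{(n)}(0)\ge0$. We obtain
\[
  Y^{(n)}_j(t)-b_jt\le\kappa_j\|M^{(n)}\|_t,\qquad \kappa=R^{-1}e.
\]
The left side has mean zero by Proposition~\ref{prop:noise}(b). With
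Proposition~\ref{prop:noise}(a), it follows that
\begin{equation}\label{eq:key}
  b_jt\;\Prob\big(Y^{(n)}_j(t)=0\big)
  \le\E\big(b_jt-Y^{(n)}_j(t)\big)^+
  =\E\big(Y^{(n)}_j(t)-b_jt\big)^+
  \le\kappa_jC\sqrt t .
\end{equation}
If $Y^{(n)}_j(t)>0$, then $Z^{(n)}_j(u)=0$ for some $u\le t$, and
\eqref{eq:reflect} at time $u$ gives
\[
  Z^{(n)}_j(0)=(Rb)_ju-M^{(n)}_j(u)-(RY^{(n)}(u))_j
  \le b_jt+\|M^{(n)}\|_t+(P^\tr Y^{(n)}(t))_j .
\]
The last expression has mean at most $(b+P^\tr b)_jt+C\sqrt t$. By
\eqref{eq:key} and Markov's inequality, for all $a>0$,
\[
  \sup_n\Prob\big(Z^{(n)}_j(0)>a\big)
  \le\frac{\kappa_jC}{b_j\sqrt t}+\frac{(b+P^\tr b)_jt+C\sqrt t}{a}.
\]
Let $a\to\infty$ and then $t\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

By Proposition~\ref{prop:tight}, every subsequence has a further subsequence
along which $\pi^{(n)}$ converges weakly to a probability measure $\nu$. It is
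enough to prove (a) and (b) along such a subsequence.

Proposition~\ref{prop:noise}(c) gives $x^{(n)}\Rightarrow x$, where $x$ is the
process \eqref{eq:srbm} and $Z(0)$ has law $\nu$. By Lemma~\ref{lem:compare}, a
path determines its reflection. So Skorokhod's representation theorem lets us
assume that $x^{(n)}\to x$ u.o.c.\ almost surely, without changing the law of
$(Z^{(n)},Y^{(n)})$. The Lipschitz bound in the same lemma then gives
\begin{equation}\label{eq:conv}
  (Z^{(n)},Y^{(n)})\to(Z,Y)\quad\text{u.o.c.\ almost surely},
\end{equation}
where $Z$ is the SRBM with initial law $\nu$.

(a) For every $t$, $Z^{(n)}(t)$ has law $\pi^{(n)}$, so $Z(t)$ has law $\nu$. Thus
$\nu$ is stationary for the SRBM, and $\nu=\pi$.

(b) Let $f:\R^d_+\to[0,1]$ be continuous. By \eqref{eq:Y} and stationarity,
\[
  \E\int_0^1f(Z^{(n)}(t))\,dY^{(n)}_j(t)
  =\frac{\lambda_{s,j}}{r}\,\Prob\big(Z^{(n)}_j(0)=0\big)\int f\,d\pi^{(n)}_j
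  =b_j\int f\,d\pi^{(n)}_j ,
\]
since $\lambda_{s,j}r^{-1}\Prob(Z^{(n)}_j(0)=0)=\E Y^{(n)}_j(1)=b_j$. By
\eqref{eq:conv}, almost surely $f(Z^{(n)})$ converges uniformly on $[0,1]$ to the
continuous path $f(Z)$, and the measures $dY^{(n)}_j$ converge weakly on $[0,1]$
to $dY_j$. The integral on the left therefore converges almost surely, and
Fatou's lemma gives
\begin{equation}\label{eq:fatou}
  \liminf_n\,b_j\int f\,d\pi^{(n)}_j\ge\E\int_0^1f(Z(t))\,dY_j(t).
\end{equation}
The case $f=1$ shows that $Y(1)$ is integrable. Lemma~\ref{lem:balance}, applied
to $Z(1)-Z(0)=M(1)+R(Y(1)-b)$, then gives $\E Y(1)=b$. By \eqref{eq:pij}, the
inequality \eqref{eq:fatou} now reads
\[
  \liminf_n\int f\,d\pi^{(n)}_j\ge\int f\,d\pi_j .
\]
The same holds for $1-f$. Hence $\int f\,d\pi^{(n)}_j\to\int f\,d\pi_j$, which
proves (b).
\qed

\section{Concluding remarks}

The whole proof takes place on bounded intervals of diffusion time. Positive
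Harris recurrence serves only to provide a stationary distribution, and positive
definiteness of $\Sigma$ enters only through the uniqueness of $\pi$. Tightness
needs only bounded rates and bounded second moments, as in \cite{Puh}. Uniform
integrability is used for the Brownian limit alone.

The argument has two limitations. The tail bound in Section~\ref{sec:tight} is
too weak to give convergence of moments. Also, Lemma~\ref{lem:compare} depends on
the signs $P\ge0$ and $R^{-1}\ge0$, which the reflection matrices of multiclass
networks need not share. The proof is therefore no substitute for the BAR
approach in that setting.

\appendix

\section{Proof of Lemma~\ref{lem:clock}}
\label{app:clock}

Put $\tau=t/r^2$ and $N=N_k(\tau)$. Let $\mathcal G_m$ be generated by $X(0)$, the
primitives of all clocks other than $k$, and the first $m$ pairs
$(T_k(l),\xi_k(l))$. The later pairs are independent of $\mathcal G_m$. The
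network does not use them before the $(m+1)$st ring of clock $k$, so
$\{N>m\}\in\mathcal G_m$. Moreover, $\sum_{m<N}T_k(m)\le\tau$, so $N-1$ is at most
a renewal count, which has finite mean. Thus $N$ is an integrable stopping time,
and Wald's identities apply to it.

Wald's first identity gives $\E S_g(t)=0$. Together with \eqref{eq:dyn}, it also
shows that $U_k(\tau)-U_k(0)$ is integrable, with mean
$\E N/\lambda_k-\E B_k(\tau)$. This mean is zero by Lemma~\ref{lem:balance}. Hence
$\E\widehat U_k(t)=0$ and
\begin{equation}\label{eq:EN}
  r^2\,\E N=\lambda_kr^2\,\E B_k(\tau)\le\lambda_kt.
\end{equation}
Doob's $L^2$ inequality for the random walk stopped at $N$, followed by Wald's
second identity, gives
$\E\|S_g\|_t^2\le4r^2\sigma_g^2\,\E N\le4\sigma_g^2\lambda_kt$. This proves
\eqref{eq:walk}.

Let $H=r\max_{m\le N}T_k(m)$, with $H=0$ if $N=0$. A clock does not increase
between rings, and up to time $\tau$ it is never reset above $H/r$. Therefore
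$\widehat U_k(u')-\widehat U_k(u)\le H$ whenever $0\le u\le u'\le t$. In particular,
\[
  \widehat U_k(u)\le H\quad\text{and}\quad
  -\widehat U_k(u)\le H-\widehat U_k(t),\qquad 0\le u\le t.
\]
Both bounds are nonnegative, as one sees by taking $u=0$. So
$\|\widehat U_k\|_t\le2H-\widehat U_k(t)$, and $\E\|\widehat U_k\|_t\le2\,\E H$.
Finally,
\[
  H^2\le\varepsilon^2+r^2\sum_{m\le N}T_k(m)^2\,1(rT_k(m)>\varepsilon).
\]
Wald's first identity, \eqref{eq:EN} and $\E H\le(\E H^2)^{1/2}$ now give
\eqref{eq:resid}.
\qed

\end{document}
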